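\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Chiral lattice supersolids with any prescribed sequence of odd Chern numbers in a Rydberg-dressed Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersolid of spinless fermions can carry chiral Majorana edge modes. For Rydberg-dressed atoms in a square lattice, such states with Chern numbers one and three have been proposed on numerical evidence. Here we prove that any finite list of odd Chern numbers can be realized by a single Hamiltonian, with nearest-neighbor hopping and an isotropic multi-tone dressed interaction. As the filling is raised, its Hartree-Fock-Bogoliubov ground state visits checkerboard supersolids with these Chern numbers in the prescribed order. No ansatz is made. The energy is minimized over quasi-free states of all periods, and the minimizer is unique up to phase, translation and time reversal. Phase separation, stripes, domain walls and vortex lattices are thereby excluded. The result is stable under small changes of the interaction. It is a theorem about unrestricted mean-field theory and does not include quantum fluctuations.
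\end{abstract}

\maketitle

Chiral Majorana fermions run along the edge of a two-dimensional paired state whose Bogoliubov-de Gennes (BdG) bands have a nonzero Chern number $\mathcal C$. Their net number is $|\mathcal C|$, and for odd $\mathcal C$ the vortices are non-Abelian~\cite{read,kitaev}. Large $\mathcal C$ can come from an imposed magnetic lattice~\cite{ront} or from pairing of a uniform fluid at high angular momentum~\cite{karuzin}, and Rydberg dressing offers a route to topological pairing in cold gases~\cite{xiong}. A supersolid is more demanding, because one interaction must create both the crystal and the condensate. For a dipolar gas, mean-field calculations gave supersolids with Chern numbers up to three on momentum slices~\cite{li19}. Li, Tian, Liu, Arzamasovs and Liu~\cite{li23} then proposed that two Rydberg-dressing tones produce a two-dimensional checkerboard supersolid with $\mathcal C=1$ or $3$. Their evidence is a mean-field minimization with one density harmonic and translation-invariant pairing, supported by variational Monte Carlo on a $12\times12$ lattice. Pairing inside self-doped electron crystals is also under study~\cite{desrochers,szhang}. These works leave open which Chern numbers can occur and how freely they can be tuned. They also leave open whether the supersolid survives, even in mean-field theory, when arbitrary spatial structure is allowed. This is a real concern, since attractive spinless fermions tend to phase separate~\cite{jzhang}.

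Here we answer both questions for the Hamiltonian of Ref.~\cite{li23} with more dressing tones. Every odd Chern number occurs, any finite sequence of them can be programmed into one Hamiltonian, and each supersolid is the global minimizer of the Hartree-Fock-Bogoliubov (HFB) energy. Several ingredients have precedents. The weak-coupling Fermi-surface operator is that of Ref.~\cite{fhns}. Radial potentials that select any angular momentum were constructed in Ref.~\cite{fl}, and the preference of a pairing doublet for chiral order is explained in Ref.~\cite{cheng}. We use the method of Refs.~\cite{hs,dghl}, which proves that certain uniform states minimize the BCS functional without direct and exchange terms. Our treatment of domain walls follows the coarse-graining idea of Ref.~\cite{lmp}. What we add is the control of all three mean-field channels in a doped, spontaneously formed crystal. There interband pairing is present, and the method of Refs.~\cite{hs,dghl} does not apply as it stands.

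\textit{Effective model ---} Consider spinless fermions on $\mathbb Z^2$ with
\begin{equation}
\mathbf H=\sum_{x,y}(-tT-\mu)_{xy}c_x^\dagger c_y+\frac12\sum_{x\ne y}V(x-y)n_xn_y ,
\end{equation}
where $T$ is the nearest-neighbor adjacency matrix. As in Ref.~\cite{li23}, we model the dressed interaction by adding the contributions of the tones,
\begin{equation}
V(r)=\sum_j\frac{C_j}{|r|^6\mp r_j^6},\qquad C_j>0. \label{tones}
\end{equation}
Distance-selective dressing has been demonstrated~\cite{hollerith}, and multicolor dressing has been proposed in other settings~\cite{wu}.

A quasi-free state~\cite{bls} is specified by $\gamma_{xy}=\langle c_y^\dagger c_x\rangle$ and $\alpha_{xy}=\langle c_yc_x\rangle=-\alpha_{yx}$, subject to
\begin{equation}
0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}\le1. \label{state}
\end{equation}
With $\rho_x=\gamma_{xx}$, its energy is $\E=\Tr(-tT-\mu)\gamma+Q_V$, where
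\begin{equation}
Q_V=\frac12\sum_{x,y}V(x-y)\big(\rho_x\rho_y-|\gamma_{xy}|^2+|\alpha_{xy}|^2\big). \label{Q}
\end{equation}
The terms with $x=y$ cancel, so $V(0)$ may be chosen freely.

Let $A$ and $B$ be the even and odd sublattices, with indicator functions $1_A$ and $1_B$. In units where $t=\sqrt g$, we study
\begin{align}
V&=V_K+\lambda v+V',\nonumber\\
V_K(r)&=2g\,[1+1_B(r)]\,(k_R*k_R)(r). \label{design}
\end{align}
Here $k_R(z)=R^{-2}k(z/R)$, and $k\ge0$ is a fixed smooth radial function on the unit disc with integral one. The repulsion $V_K$ is twice as strong between the sublattices as within them, and it creates the checkerboard. The function $v$ has finite support in $A$ and selects the pairing channel. The remainder $V'$ contains the Rydberg tails and is small in the norm $\|V'\|_*=\sum_r(1+|r|)^2|V'(r)|$. Both $v$ and $V'$ are real and have the symmetry of the square.

\textit{Chiral supersolids as global minimizers ---} A strong checkerboard confines the atoms to $A$, where they move by second-order tunneling. With $p_{1,2}=k_x\pm k_y$, the dispersion at filling $0<n_0<1/2$ is
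\begin{equation}
\omega(p)=-\frac{T^2}{2n_0}=-\frac{2}{n_0}(1+\cos p_1)(1+\cos p_2).
\end{equation}
The Fermi curve $S$ encloses a fraction $2n_0$ of the zone. It is a single strictly convex curve, because $\ln(-\omega)$ is strictly concave. Let $dN=|dp|/[(2\pi)^2|\nabla\omega|]$ on $S$, and define
\begin{equation}
(\mathcal V\varphi)(p)=\int_S\hat v(p-p')\varphi(p')\,dN(p').
\end{equation}
We impose three conditions.

(i) $\hat v(0)>0$.

(ii) The lowest eigenvalue $-\Lambda<0$ of $\mathcal V$ is doubly degenerate, with real, odd, orthonormal eigenfunctions $\varphi_1,\varphi_2$. All other eigenvalues lie in $(-\Lambda,\Lambda)$.

(iii) $\varphi_1+i\varphi_2$ has no zero on $S$ and has winding number $\pm\nu$.

\textbf{Theorem 1.} \textit{Assume (i)--(iii). For every sufficiently small $\lambda>0$ there are $g_0,\vartheta_0>0$ with the following property. Let $g\ge g_0$, and let $|n-n_0|$, $gR^{-2}$ and $\|V'\|_*$ be at most $\vartheta_0$. Then, for a suitable $\mu$, the states of lowest energy per site among quasi-free states of all periods form exactly four $U(1)$ orbits, related by translation and time reversal. Each of these states has}

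\textit{(a) filling $n$, with densities $2n-O(1/g)$ and $O(1/g)$ on the two sublattices;}

\textit{(b) a nonzero pair amplitude $\alpha$;}

\textit{(c) a gapped BdG spectrum with $\mathcal C=\pm\nu$.}

\noindent\textit{No aperiodic quasi-free state has a lower energy per site.}

Since the minimizers have filling $n$, they are also the only periodic minimizers at fixed filling. The proof is given in the Supplementary Material (SM). We first solve the problem on the sublattice $A$, where condition (ii) controls the pairing and exchange channels and condition (i) prevents phase separation. We then continue this solution to the full lattice. Next we show that every variation of its phase, amplitude or chirality costs energy. Finally we exclude domain walls of the crystal.

\textit{Programming the number of chiral Majorana fermions ---} The conditions of Theorem 1 can be met at several fillings at once.

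\textbf{Theorem 2.} \textit{Let $\nu_1,\dots,\nu_J$ be any positive odd integers. There are a hopping amplitude $t$, a potential of the form (\ref{tones}), and open intervals $I_1<\dots<I_J$ in $(0,1/2)$ such that the conclusions of Theorem 1 hold with $\nu=\nu_j$ for every $n\in I_j$. This remains true under all square-symmetric changes of $V$ that are sufficiently small in $\|\cdot\|_*$.}

\textit{Proof.} Define
\begin{equation}
P_j(\phi)=-2\cos\nu_j\phi+\sum_{l=1}^3\cos(\nu_j+l)\phi .
\end{equation}
Convolution with $P_j$ on the circle, with measure $d\phi/2\pi$, has the eigenvalue $-1$ on $e^{\pm i\nu_j\phi}$. Its other eigenvalues are $1/2$ and $0$. Also $P_j(0)=1$.

Two points of the unit circle at angle $\phi$ are joined by a chord $q$ with $\cos\phi=1-|q|^2/2$. Hence $P_j$ is a polynomial in $|q|^2$. Multiply it by a smooth radial cutoff equal to one on $|q|\le2$, and call the result $\hat v_j(q)$. For small $\epsilon$, set
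\begin{equation}
\hat v(q)=\sum_{j=1}^J\epsilon^j\,\hat v_j(q/\kappa_j),\qquad \kappa_j=\epsilon^{2(J+1-j)} .
\end{equation}
The support of $\hat v$ lies inside the zone, so $v$ is radial and decays rapidly. Condition (i) holds.

Take the fillings $n_j=\kappa_j^2/8\pi$, with Fermi curves $S_j$. As $\epsilon\to0$, the curve $S_j/\kappa_j$ tends to the unit circle and the normalized measure $dN$ becomes uniform. Consider $\mathcal V/[\epsilon^jN(S_j)]$ as an operator on continuous functions on $S_j$. The $j$th term of $\hat v$ converges in norm to convolution with $P_j$. The terms $i>j$ are $O(\epsilon)$. A term $i<j$ couples each point only to an arc of relative length $O(\kappa_i/\kappa_j)$, so it is $O(\epsilon^{i-j}\kappa_i/\kappa_j)=O(\epsilon)$. The eigenvalues therefore converge, and the lowest eigenspace converges uniformly. The square symmetry keeps this eigenspace odd and degenerate. Thus (i)--(iii) hold at each $n_j$ for small $\epsilon$. They still hold after $v$ is truncated at a large radius.

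Choose $\lambda$, then $g$, then $R$, so that Theorem 1 applies at all $J$ fillings. The potential $V_*=V_K+\lambda v$ has finite range. It is radial, because the sublattice of $r$ is the parity of $|r|^2$. For each lattice shell $|r|=r_0>0$ on which $V_*\neq0$, use one tone with the minus sign in Eq.~(\ref{tones}) and
\begin{equation}
C_j=\vartheta|V_*(r_0)|,\qquad r_j^6=r_0^6-\vartheta\,\mathrm{sgn}\,V_*(r_0).
\end{equation}
This tone equals $V_*(r_0)$ on its own shell and is $O(\vartheta|r|^{-6})$ at all other $r\ne0$. The sum of the tones is therefore $V_*+V'$ with $\|V'\|_*=O(\vartheta)$. Taking $\vartheta$ small completes the proof. $\square$

By the bulk-edge correspondence~\cite{read,kitaev}, an edge carries a net number $\nu_j$ of chiral Majorana modes when $n\in I_j$. The list need not be monotonic. For the list $(1,3,5,7)$, the two chiralities give all eight odd classes of Kitaev's classification modulo sixteen~\cite{kitaev} in one Hamiltonian. The transformation $c_x\to(-1)^{x_1+x_2}c_x^\dagger$ gives the corresponding phases at the fillings $1-n$.

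\textit{Conclusion ---} In unrestricted HFB theory, a Rydberg-dressed lattice Fermi gas has chiral supersolid ground states with every odd Chern number, and the filling alone can select among any finite set of them. The result has limits. We do not prove that the exact many-body ground state has the same order, and we do not test the particular parameters of Ref.~\cite{li23}. The construction uses many tones, the intervals $I_j$ lie at low filling, and the gap is exponentially small in $1/\lambda$. Theorem 1 itself applies at any filling below one half, so conditions (i)--(iii) can guide the search for more economical designs.

\onecolumngrid
\renewcommand{\thesection}{S-\arabic{section}}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}\large
\textbf{Supplementary Material: Proof of Theorem 1}
\end{center}

\section{Notation and an energy identity}

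States have an even period $L$, which may be enlarged at will. Traces, the outer sum in Eq.~(\ref{Q}) and integrals over positions extend over one period, and $\|X\|^2=\Tr X^\dagger X$. For operators that commute with even translations, put
\[
\|X\|_*=\sum_r(1+|r|)^2\sup_x|X_{x,x+r}| .
\]
This norm is submultiplicative and bounds the operator norm. It is finite for the inverse of an invertible finite-range operator, whose kernel decays exponentially.

A \emph{Nambu matrix} is a bounded Hermitian operator with the block form (\ref{state}), not necessarily between $0$ and $1$. One-particle operators act equally on both Nambu components, and $\tau_z$ is the Nambu Pauli matrix. The vacuum is $\Gamma_{\rm vac}=\mathrm{diag}(0,1)$. For a difference $\delta$ of Nambu matrices, $Q_V(\delta)$ is Eq.~(\ref{Q}) evaluated on its blocks $\delta\gamma,\delta\alpha$.

Let $\E$ be a linear term plus a quadratic form $Q$. Its BdG Hamiltonian $H$ at $\Gamma_*$ is defined by the first variation $\frac12\Tr H\delta$. Call $\Gamma_*$ \emph{self-consistent} if $H$ is gapped and $\Gamma_*$ is its negative spectral projection. Then $W=|H|=H(1-2\Gamma_*)$. Expanding the square gives, for every Nambu matrix $\Gamma$,
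\begin{equation}
\E(\Gamma)-\tfrac12\Tr W(\Gamma-\Gamma^2)=\E(\Gamma_*)+\tfrac12\Tr W(\Gamma-\Gamma_*)^2+Q(\Gamma-\Gamma_*). \label{id}
\end{equation}

\section{The condensate on one sublattice}

In this section all operators act on $A\simeq\mathbb Z^2$, and momentum integrals are normalized to one. The energy is $\Tr(\omega-\mu_0)\gamma+Q_{\lambda v}$.

\textbf{Lemma 1.} \textit{For small $\lambda$ and a suitable $\mu_0$ there is a translation-invariant self-consistent state $\Gamma_0$ of density $2n_0$, with
\[
\hat\gamma_0=\tfrac12(1-\xi/E),\qquad \hat\alpha_0=-\Delta/2E,\qquad E=\sqrt{\xi^2+|\Delta|^2}>0 .
\]
Here $\xi$ and $\Delta$ are trigonometric polynomials. The set $\{\xi<0\}$ is a disc, and $\Delta$ winds $\pm\nu$ times along its boundary. Moreover $\alpha_0=a_1+ia_2$, where $a_1$ is real, odd in the first coordinate and even in the second, and $a_2$ is its rotation by $\pi/2$. For some $c>0$ and every difference $\delta$ of Nambu matrices,
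\begin{equation}
\tfrac12\Tr E\delta^2+Q_{\lambda v}(\delta)\ge c\big(\|\delta\gamma\|^2+\|\Pi^\perp\delta\alpha\|^2\big). \label{coer}
\end{equation}
The map $\Pi^\perp$ projects the column $y$ onto the orthogonal complement of $a_1(\cdot-y)$ and $a_2(\cdot-y)$.}

\textit{Proof.} Try $\xi=\omega+\hat\Sigma-\mu'$ and $\Delta=e^{-\ell/\lambda}(\hat\phi+i\hat\phi')$. Here $\Sigma$ and $\phi$ are real functions on $\mathrm{supp}\,v$. The function $\Sigma$ is square symmetric, $\phi$ has the parities of $a_1$, and $\phi'$ is its rotation. The Hartree shift is absorbed in $\mu'$. The function $E$ is then square symmetric.

Let $G$ be the matrix of $E^{-1}$ on $\mathrm{supp}\,v$. Self-consistency follows from four equations:
\begin{itemize}
\item $\Sigma=-\lambda v\gamma_0$, pointwise in $r$;
\item $\int\hat\gamma_0=2n_0$;
\item $\phi$ is the normalized top eigenvector of $-\frac\lambda2vG$ in its parity class;
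\item the corresponding eigenvalue is one.
\end{itemize}
Work near the point where $\Sigma=0$, $\{\xi=0\}=S$, $\ell=1/\Lambda$, and $\phi$ is the normalized function whose transform on $S$ is a multiple of the eigenfunction in (ii) with these parities. Explicitly, $\phi$ is proportional to $v$ times the inverse transform of that eigenfunction times $dN$. By (iii), $|\hat\phi+i\hat\phi'|$ is bounded below on the Fermi curve. Integration across this curve gives, for smooth $F$,
\begin{equation}
\frac\lambda2\int\frac{F}{E}\,dp=\ell\int_{\xi=0}F\,dN+O(\lambda), \label{log}
\end{equation}
uniformly near the chosen point. Thus $\frac\lambda2G\to\ell G_S$, where $G_S(r,r')=\int_{\xi=0}e^{ip(r-r')}dN$. The nonzero spectrum of $vG_S$ is that of $\mathcal V$ on this curve. The relevant eigenvalue is simple within the parity class.

As $\lambda\to0$, the four equations converge uniformly to a smooth system that is solved at the chosen point. Its Jacobian in $(\Sigma,\mu',\phi,\ell)$ is triangular, with diagonal blocks $1$, $N(S)$, $1$ and $\Lambda$. Its local degree is therefore nonzero. Hence solutions exist for small $\lambda$ and converge to that point. This gives the state and the winding number.

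The left side of Eq.~(\ref{coer}) equals
\[
\sum_y\big\langle\delta\alpha_{\cdot y},[E+\tfrac\lambda2v(\cdot-y)]\,\delta\alpha_{\cdot y}\big\rangle
+\sum_y\big\langle\delta\gamma_{\cdot y},[E-\tfrac\lambda2v(\cdot-y)]\,\delta\gamma_{\cdot y}\big\rangle
+\frac\lambda2\sum_{x,y}v(x-y)\,\delta\rho_x\delta\rho_y .
\]
The finite-rank operator $\frac\lambda2E^{-1/2}vE^{-1/2}$ has the double eigenvalue $-1$. By (ii) and Eq.~(\ref{log}), its other eigenvalues lie in $[-1+\beta,1-\beta]$, with $\beta>0$ independent of $\lambda$. So $E+\frac\lambda2v$ is nonnegative, its kernel is spanned by $a_1,a_2$, and it has a gap above the kernel. Also $E-\frac\lambda2v\ge\beta E$.

It remains to bound the Hartree term. By (i), $\hat v(q)\ge0$ for $|q|<q_0$ with some $q_0>0$. For other $q$, let $u_q(p)$ be the matrix element of $\delta\gamma$ from $p$ to $p+q$. Per site, Hermiticity gives
\[
\Tr E\,\delta\gamma^2=\frac12\sum_q\int[E(p)+E(p+q)]\,|u_q|^2dp,\qquad \delta\hat\rho(q)=\int u_q\,dp .
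\]
By the Cauchy-Schwarz inequality, the Hartree term is at least
\[
-\lambda\|\hat v\|_\infty\sup_{|q|\ge q_0}\Xi(q)\;\Tr E\,\delta\gamma^2,\qquad \Xi(q)=\int\frac{dp}{E(p)+E(p+q)} .
\]
Let $\lambda\to0$ along a sequence with $q_\lambda\to q\neq0$. Where $p+q$ stays away from $S$, the integrand of $\Xi$ is bounded. Elsewhere it is at most $1/E(p)$. Equation~(\ref{log}) then gives $\limsup\lambda\Xi(q_\lambda)\le(2/\Lambda)N(S\cap(S-q))$. This vanishes, since strict convexity makes the intersection finite. So for small $\lambda$ the Hartree term is at least $-\frac\beta2\Tr E\,\delta\gamma^2$. $\square$

From now on $\lambda$ is fixed. Constants $c,C>0$ may depend on $v,n_0,\lambda$, but not on $g,R,n,V'$ or $L$.

Gauge transformations and time reversal generate states $\Gamma_{0,\sigma}$ with blocks $\gamma_0$ and $\psi_1a_1+\psi_2a_2$. Their labels form the set
\[
M=\{\sigma=(\psi,\chi):\ \psi=e^{i\theta}(1,i\chi),\ \chi=\pm1\}\subset\mathbb R^5 .
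\]
For a periodic field $\sigma:A\to M$, let $\|\nabla\sigma\|^2$ be the sum of $|\sigma_a-\sigma_{a'}|^2$ over neighboring sites of $A$. Let $\Gamma_0^\sigma$ have blocks $\gamma_0$ and $\frac12\sum_j(a_j\psi_j+\psi_ja_j)$. Here $a_j$ acts by convolution and $\psi_j$ by multiplication.

\textbf{Lemma 2.} \textit{For every periodic Nambu matrix $\Gamma$ of operator norm at most $C$, there is a field $\sigma'$ with
\begin{equation}
\|\Gamma-\Gamma_0^{\sigma'}\|+\|\nabla\sigma'\|\le Cd,\qquad d=\|\gamma-\gamma_0\|+\|\Pi^\perp\alpha\|+\|\Gamma-\Gamma^2\| .
\end{equation}}

\textit{Proof.} Write $\alpha=\sum_ja_j\psi_j+\Pi^\perp\alpha$. This defines a bounded field $\psi:A\to\mathbb C^2$. Write also $\hat a_j=iu_j$, with $u_j$ real and analytic. By the winding property, the vector $(u_1,u_2)$ takes every direction. Hence $u_1^2$, $u_2^2$ and $u_1u_2$ are linearly independent.

The off-diagonal block of $\Gamma-\Gamma^2$ is $\alpha\bar\gamma-\gamma\alpha$. Therefore $\|\sum_ja_j[\psi_j,\gamma_0]\|\le Cd$. Per site, the square of the left side is $\sum_qI(q,\hat\psi(q))$, where
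\[
I(q,w)=\int|w\cdot u(p)|^2\,|\hat\gamma_0(p)-\hat\gamma_0(p-q)|^2dp .
\]
The set $\{\hat\gamma_0>1/2\}$ is a disc, so $\hat\gamma_0$ is not invariant under any nonzero translation of the zone. By analyticity, $I(q,w)>0$ for $q\neq0$ and $w\ne0$. For the same reason, $I/|q|^2$ has a positive limit as $q\to0$ in every direction. Compactness gives $I\ge c|q|^2|w|^2$, and so $\|\nabla\psi\|\le Cd$.

The diagonal block gives $\|\alpha^\dagger\alpha-(\gamma_0-\gamma_0^2)\|\le Cd$. Commuting $\bar\psi_j$ through the convolutions costs $C\|\nabla\psi\|$. We obtain
\[
\sum_y\int\big[\,|\psi(y)\cdot u|^2-u_1^2-u_2^2\,\big]^2dp\le Cd^2 .
\]
By linear independence, the integral is at least
\[
c\big[(|\psi_1|^2-1)^2+(|\psi_2|^2-1)^2+(\mathrm{Re}\,\bar\psi_1\psi_2)^2\big].
\]
This bounds a constant times the squared distance from $\psi(y)$ to the two circles $e^{i\theta}(1,\pm i)$. Choose $\sigma'_y$ to be a nearest point on them. $\square$

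\section{The self-consistent supersolid}

Below, $o(1)$ denotes a quantity that is arbitrarily small when $1/g_0$ and $\vartheta_0$ are small, uniformly in $L$. Note that $\|V_K\|_\infty\le CgR^{-2}=o(1)$.

We first replace the Hartree part of $V_K$ by a fixed checkerboard potential:
\begin{equation}
\E^A(\Gamma)=\Tr(-tT+h1_B-\mu_1)\gamma+Q_{\lambda v+V'}(\Gamma)+Q^{\rm x}_{V_K}(\Gamma),\qquad |h-2ng|\le\sqrt g .
\end{equation}
Here $Q^{\rm x}$ omits the term $\rho_x\rho_y$.

Let $\eta=1_A-1_B$, which anticommutes with $T$. The real unitary $U=\exp[-\frac12\eta\arctan(2tT/h)]$ obeys $\|U-1\|_*=O(g^{-1/2})$ and
\[
U^T(-tT+h1_B)U=\frac h2-\eta\sqrt{\frac{h^2}4+t^2T^2}=h1_B-\frac{\eta T^2}{2n_0}+o(1).
\]
In this section and the next we write states in this rotated basis. Densities $\rho$ always refer to the original basis. Then $\E^A=\E_0+\mathcal P$, with
\[
\E_0(\Gamma)=\Tr\Big(h1_B-\frac{\eta T^2}{2n_0}-\mu_0\Big)\gamma+Q_{\lambda v}(\Gamma).
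\]
The remainder $\mathcal P$ is a polynomial of degree two. Each of its terms contains one of the following small factors: $\mu_1-\mu_0$, the $o(1)$ above, $U-1$, $V'$, or $V_K$ as an entrywise multiplier.

Extend $\Gamma_{0,\sigma}$ by the vacuum on $B$. It is self-consistent for $\E_0$. Write the BdG Hamiltonian at $\Gamma_0$ as $K_0+h\tau_B$, where $\tau_B=1_B\tau_z$. Its absolute value is
\[
W_0=E\oplus(h+T^2/2n_0-\mu_0),
\]
which is the same for all $\sigma$.

\textbf{Lemma 3.} \textit{There is $\mu_1=\mu_0+o(1)$ for which $\E^A$ has self-consistent states $\Gamma_\sigma$, $\sigma\in M$, of filling $n$. They commute with even translations and depend continuously on $h$. With $W_\sigma$ the absolute value of their BdG Hamiltonian,
\begin{equation}
\|\Gamma_\sigma-\Gamma_{0,\sigma}\|_*+h\|1_B(\Gamma_\sigma-\Gamma_{0,\sigma})\|_*+\|W_\sigma-W_0\|_*=o(1). \label{close}
\end{equation}
Both $\Gamma_\sigma$ and $W_\sigma$ are real-affine in $\sigma$. They are invariant under inversion combined with the gauge transformation $\alpha\to-\alpha$.}

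\textit{Proof.} For $K$ near $K_0$ and small $s=1/h$, let $P(K,s)$ be the negative spectral projection of $K+\tau_B/s$. It is the sum of two contour integrals. One surrounds the negative spectrum of the $AA$ block of $K_0$ and uses
\[
(K+\tau_B/s-w)^{-1}=\big[(1_A+s1_B)(K-w)+\tau_B\big]^{-1}(1_A+s1_B).
\]
At $s=0$ the bracket is block triangular and invertible. The other integral surrounds $-1$ and uses $(sK+\tau_B-w)^{-1}$. Neumann series show that $P$ is analytic in $(K,s)$ in the norm $\|\cdot\|_*$, including at $s=0$. There it is the negative projection of $K_{AA}$, extended by the vacuum on $B$.

Consider Nambu matrices of finite $\|\cdot\|_*$ norm that share three symmetries of $\Gamma_0$:
\begin{itemize}
\item even translations;
\item rotation by $\pi/2$, combined with the gauge transformation that restores $\alpha_0$;
\item reflection of the second coordinate of $A$, combined with complex conjugation.
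\end{itemize}
In this class we solve $\Gamma=P(K[\Gamma,\mu_1],s)$ together with the filling constraint, where $K[\Gamma,\mu_1]+h\tau_B$ is the BdG Hamiltonian of $\E^A$. This system is a $C^1$-small perturbation of the one for $\E_0$ at $s=0$ and $n=n_0$, which is solved by $(\Gamma_0,\mu_0)$.

The linearization of the limiting system is the identity plus an operator of finite rank, because $v$ has finite support. Let $(\delta,\delta\mu)$ be in its kernel. Then $\delta$ lives on $A$, is tangent to the projections at $\Gamma_0$, and has $\Tr\delta\gamma=0$. First-order perturbation theory gives
\[
\tfrac12\Tr E\delta^2+Q_{\lambda v}(\delta)=\tfrac12\delta\mu\,\Tr\delta\gamma=0 .
\]
By Eq.~(\ref{coer}) and the symmetries, $\delta\gamma=0$ and $\delta\alpha$ is a real multiple of $\alpha_0$. Tangency, that is, the linearization of $\alpha\alpha^\dagger=\gamma-\gamma^2$, forces this multiple to vanish. Then $\delta\mu=0$, since $[\tau_z,\Gamma_0]\ne0$. The inverse function theorem gives a solution that is $o(1)$-close and continuous in $h$.

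The function $\tau_B[P(K,s)-P(K,0)]/s$ is analytic and vanishes at $K=K_0$. It is therefore $o(1)$ at the solution. This gives the second estimate in Eq.~(\ref{close}). The third follows from $W=(K+h\tau_B)(1-2P)$.

Gauge transformations and complex conjugation generate the family. If the solution has blocks $\gamma_*,\alpha_*$, then $\Gamma_\sigma$ has blocks
\[
\mathrm{Re}\,\gamma_*+i\chi\,\mathrm{Im}\,\gamma_*,\qquad \psi_1\mathrm{Re}\,\alpha_*+\psi_2\mathrm{Im}\,\alpha_* ,
\]
with real and imaginary parts taken entrywise. The same holds for $W_\sigma$. The inversion symmetry is the square of the rotation symmetry. $\square$

Let $\rho_A,\rho_B$ be the densities of $\Gamma_\sigma$, which do not depend on $\sigma$. For $b\in B$, put $|\tilde b\rangle=U^T|b\rangle$ in the particle component. Then $\rho_B=\|\Gamma_\sigma|\tilde b\rangle\|^2=O(1/g)$ by Eq.~(\ref{close}), and $\rho_A=2n-\rho_B$.

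We now fix $h$ and $\mu$. By Poisson summation, $2\sum_{x\in A}k_R(x-z)=1+O(R^{-2})$, and likewise on $B$. Up to $O(gR^{-2})$, the Hartree potential of $V_K$ is therefore $g(\rho_A+2\rho_B)$ on $A$ and $g(2\rho_A+\rho_B)$ on $B$. The difference of the two is $2ng+O(1)$ and is continuous in $h$. By the intermediate value theorem it equals $h$ for some $h$ in the allowed window. Choose $\mu$ so that this Hartree potential minus $\mu$ equals $h1_B-\mu_1$. Then $\mu/g=2n+O(1/g)$, and $\Gamma_\sigma$ is self-consistent for the full energy $\E$.

\section{Stability against inhomogeneous pairing}

For $a\in A$, let $\Phi_a$ be the function equal to $1$ at $a$, to $1/4$ on its four neighbors in $\mathbb Z^2$, and to zero elsewhere. Then $\sum_a\Phi_a=1$. For a family $X_\sigma$ and a field $\sigma:A\to M$, define
\[
X^\sigma=\frac12\sum_a\big(\Phi_aX_{\sigma_a}+X_{\sigma_a}\Phi_a\big).
\]
This agrees with the earlier definition of $\Gamma_0^\sigma$.

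Consider a sum of boundedly many terms, each built from at most three fields $X^\sigma$ and from fixed operators. The allowed operations are products, adjoints, transposes, extraction of Nambu blocks, entrywise multiplication by a bounded function, and formation of a Hartree potential. All families are affine in $\sigma$, and all ingredients have the translation and inversion symmetries of Lemma 3. We say that such an expression has \emph{size} $\vartheta$ if, in each term, the product of the norms of its ingredients is at most $\vartheta$. Here entrywise multipliers are measured by the supremum norm and everything else by $\|\cdot\|_*$.

\textbf{Lemma 4.} \textit{Let $Y(\sigma)$ have size $\vartheta$. If $Y$ vanishes for constant fields, then $\|Y\|\le C\vartheta\|\nabla\sigma\|$. If $\Tr Y$ vanishes for constant fields, then $|\Tr Y|\le C\vartheta\|\nabla\sigma\|^2$.}

\textit{Proof.} Summation along lattice paths gives $\sum_a|\sigma_{a+r}-\sigma_a|^2\le C|r|^2\|\nabla\sigma\|^2$. For the first claim, subtract from each row of $Y$ its value for the constant field equal to $\sigma$ at an adjacent site of $A$. Each remaining term contains a difference $\sigma_{a+r}-\sigma_a$. The first moments of the coefficients are at most $C\vartheta$, and Minkowski's inequality gives the bound. Inversion symmetry is not used here.

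For the second claim, write
\[
\Tr Y=\sum_a\Tr\Phi_aY=\sum_a\sum_{\mathbf r}c_{\mathbf r}(\sigma_{a+r_1},\sigma_{a+r_2},\sigma_{a+r_3}).
\]
Each $c_{\mathbf r}$ is affine in each argument. Inversion gives $c_{-\mathbf r}=c_{\mathbf r}$. Submultiplicativity of the weight gives $\sum_{\mathbf r}(1+\max_i|r_i|)^2\|c_{\mathbf r}\|\le C\vartheta$.

Expand in the differences $\sigma_{a+r_i}-\sigma_a$. The zeroth-order term vanishes by assumption. Terms with at least two differences obey the bound by the Cauchy-Schwarz inequality. The first-order term has the form $\sum_{a,r}b_r(\sigma_a)\cdot(\sigma_{a+r}-\sigma_a)$, with $b_r=b_{-r}$ Lipschitz. Exchanging $a$ and $a+r$ turns it into
\[
\frac12\sum_{a,r}\big[b_r(\sigma_a)-b_r(\sigma_{a+r})\big]\cdot(\sigma_{a+r}-\sigma_a),
\]
which again contains two differences. $\square$

\textbf{Lemma 5.} \textit{For a periodic state $\Gamma$, let $\D=\min_\sigma\big(\|\Gamma-\Gamma^\sigma\|^2+\|\nabla\sigma\|^2\big)$. Let $\E^A_*$ be the common value of $\E^A$ on the states of Lemma 3. Then
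\begin{equation}
\E^A(\Gamma)-\E^A_*\ge c\,\D+c\,g\sum_{b\in B}\big(\sqrt{\rho_b}-\sqrt{\rho_B}\big)^2 . \label{well}
\end{equation}}

\textit{Proof.} Take a minimizing field $\sigma$, and put $\delta=\Gamma-\Gamma^\sigma$ and $\tilde\Gamma=\Gamma_0^\sigma+\delta$. Define
\[
F^\sigma(\Gamma)=\E^A(\Gamma)-\E^A_*-\tfrac12\Tr W^\sigma(\Gamma-\Gamma^2),\qquad
F_0(\Gamma)=\E_0(\Gamma)-\E_0(\Gamma_0)-\tfrac12\Tr W_0(\Gamma-\Gamma^2).
\]

\emph{Step 1: comparison with the sublattice problem.} The difference $F^\sigma(\Gamma^\sigma+\delta)-F_0(\Gamma_0^\sigma+\delta)$ is a quadratic polynomial in $\delta$. By Eq.~(\ref{id}), its constant and linear terms vanish for constant fields.

Both terms have size $o(1)$. Indeed, the only large coefficient in $F_0$ occurs in $\frac h2\|1_B(\Gamma-\Gamma_{\rm vac})\|^2$, and the second estimate in Eq.~(\ref{close}) controls it. Every other contribution contains $\mathcal P$, $W_\sigma-W_0$ or $\Gamma_\sigma-\Gamma_{0,\sigma}$. The quadratic term comes from $\mathcal P$ and $W^\sigma-W_0$, so it is $o(1)\|\delta\|^2$. Lemma 4 now gives
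\[
F^\sigma(\Gamma)=F_0(\tilde\Gamma)+o(1)\D .
\]

Apply Eq.~(\ref{id}) to $F_0(\tilde\Gamma)$. The interaction $v$ does not couple $A$ to $B$. On $A$ we use Eq.~(\ref{coer}). On $B$ it is dominated by the term proportional to $h$. Also $W^\sigma\ge W_0/2$ and $\Gamma-\Gamma^2\ge0$. Hence
\begin{align}
\E^A(\Gamma)-\E^A_*&\ge c\,\mathcal X-o(1)\D, \label{X}\\
\mathcal X&=\|\tilde\gamma_{AA}-\gamma_0\|^2+\|\Pi^\perp\tilde\alpha_{AA}\|^2+h\|1_B\delta\|^2+\Tr W_0(\Gamma-\Gamma^2).\nonumber
\end{align}

\emph{Step 2: $\D\le C\mathcal X$.} The operator $[\Gamma^\sigma-(\Gamma^\sigma)^2]-[\Gamma_0^\sigma-(\Gamma_0^\sigma)^2]$ has size $o(1)$ and vanishes for constant fields. By Lemma 4,
\[
\|\tilde\Gamma-\tilde\Gamma^2\|\le\|\Gamma-\Gamma^2\|+o(1)\D^{1/2} .
\]
Moreover $\|\Gamma-\Gamma^2\|^2\le\Tr(\Gamma-\Gamma^2)\le C\mathcal X$. Apply Lemma 2 to $\tilde\Gamma_{AA}$, and bound the other blocks by $\|1_B\delta\|$. This gives a field $\sigma'$ with
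\[
\|\tilde\Gamma-\Gamma_0^{\sigma'}\|^2+\|\nabla\sigma'\|^2\le C\mathcal X+o(1)\D .
\]
Since $a_1$ and $a_2$ are linearly independent,
\[
\|\sigma-\sigma'\|\le C\big(\|\Gamma_0^\sigma-\Gamma_0^{\sigma'}\|+\|\nabla\sigma\|+\|\nabla\sigma'\|\big)\le C(\D+\mathcal X)^{1/2}.
\]
By Eq.~(\ref{close}), the operators $\Gamma-\Gamma^{\sigma'}$ and $\tilde\Gamma-\Gamma_0^{\sigma'}$ differ by $o(1)\|\sigma-\sigma'\|$ in the norm $\|\cdot\|$. Using $\sigma'$ as a competitor in the definition of $\D$ gives $\D\le C\mathcal X+o(1)\D$, and the claim follows.

\emph{Step 3: the density on $B$.} We have $\rho_b=\|\Gamma|\tilde b\rangle\|^2+\langle\tilde b|\Gamma-\Gamma^2|\tilde b\rangle$. With $a=b-(1,0)$,
\[
|\sqrt{\rho_b}-\sqrt{\rho_B}|\le\|\delta|\tilde b\rangle\|+\|(\Gamma^\sigma-\Gamma_{\sigma_a})|\tilde b\rangle\|+\langle\tilde b|\Gamma-\Gamma^2|\tilde b\rangle^{1/2}.
\]
Square, multiply by $g$ and sum over $b$. Recall that $U-1=O(g^{-1/2})$. The first term contributes at most $C(h\|1_B\delta\|^2+\|\delta\|^2)$. The coefficients in the second term have size $O(g^{-1/2})$, so the first argument of Lemma 4 bounds its contribution by $C\|\nabla\sigma\|^2$. The third contributes at most $C\Tr W_0(\Gamma-\Gamma^2)$. All three are at most $C\mathcal X$. Together with Eq.~(\ref{X}) and Step 2, this proves the lemma. $\square$

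\section{Exclusion of domain walls and phase separation}

We return to the original basis and the full energy. For $z\in\mathbb R^2$, let $m_A(z)=2\sum_{x\in A}k_R(x-z)\rho_x$, and define $m_B$ likewise. Up to a constant, the Hartree energy of $V_K$ plus the chemical potential term is
\begin{equation}
\frac g2\int f(m_A,m_B)\,dz,\qquad f=\tfrac12(m_A+m_B-\mu/g)^2+m_Am_B\ge0 .
\end{equation}
Let $m^0(z)$ be the value of $m=(m_A,m_B)$ in $\Gamma_\sigma$. At $m^0$ we have $f=O(1/g)$, $\partial_Af=O(1/g)$ and $\partial_Bf=2n+O(1/g)$. The quadratic part of $f$ is $\frac12(m_A+2m_B)^2-\frac32m_B^2$. Hence
\begin{equation}
f(m)\ge f(m^0)+\nabla f(m^0)\cdot(m-m^0)-\tfrac32(m_B-m_B^0)^2 . \label{tangent}
\end{equation}
By our choice of $h$ and $\mu$, the integral of $\frac g2\nabla f(m^0)\cdot m$ is $\Tr(h1_B-\mu_1)\gamma$.

\emph{Good and bad points.} Fix a small $\zeta>0$, independent of $g$. Call $z$ \emph{$A$-good} if $|m_A-2n|\le\zeta$ and $m_B\le\zeta$. Define $B$-good points by exchanging $A$ and $B$. Call all other points \emph{bad}. Every path from an $A$-good point to a $B$-good point contains a bad point. Let $\mathcal N_j$ be the set within distance $jR$ of the bad points.

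At a bad point $f\ge c_\zeta>0$. Since $|\nabla m|\le C/R$, we have $f\ge c_\zeta/2$ on a disc around it whose radius is a fixed fraction of $R$. Choose a maximal set of bad points at mutual distance at least $2R$. Their discs are disjoint, and the concentric discs of radius $5R$ cover $\mathcal N_3$. Therefore
\begin{equation}
\int_{\mathcal N_1}f\,dz\ge c'_\zeta|\mathcal N_3| . \label{bad}
\end{equation}

Let $\mathcal R_A$ and $\mathcal R_B$ be the sets of $A$-good and $B$-good lattice sites outside $\mathcal N_2$. We call these sites \emph{retained} and all others \emph{discarded}. The two sets are more than $4R$ apart, and there are at most $|\mathcal N_3|$ discarded sites per period.

Construct a state $\Gamma'$ as a direct sum of three parts: the restriction of $\Gamma$ to $\mathcal R_A$, the restriction to $\mathcal R_B$ translated by $(1,0)$, and the vacuum on all remaining sites. This state may be mixed, which Lemma 5 allows.

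\emph{The Hartree energy of $V_K$.} On $\mathcal N_1$ use Eq.~(\ref{bad}). At $A$-good points outside $\mathcal N_1$ use Eq.~(\ref{tangent}), and at $B$-good points use its translate. Consider an $A$-good point. Split $m=m'+m''$ into the contributions of retained and discarded sites, and split $m^0$ in the same way. The double-primed parts vanish outside $\mathcal N_3$. The terms of Eq.~(\ref{tangent}) are treated as follows.
\begin{itemize}
\item The term linear in $m'$ gives the full potential $h1_B-\mu_1$ on every site of $\mathcal R_A$, because the disc of radius $R$ around such a site avoids $\mathcal N_1$.
\item The term $g\,\partial_Af\,m_A''$ is $O(1)$. The term $\partial_Bf\,m_B''$ is at least $n\,m_B''$.
\item The negative term is at least $-3(m_B'-m_B^{0\prime})^2-3\zeta m_B''-Cg^{-2}$, where the last two parts occur only in $\mathcal N_3$. For $3\zeta\le n$, the middle part is absorbed by $n\,m_B''$. The Cauchy-Schwarz inequality gives
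\[
(m_B'-m_B^{0\prime})^2\le C(\zeta+g^{-1})\sum_{b\in B\cap\mathcal R_A}k_R(b-z)\big(\sqrt{\rho_b}-\sqrt{\rho_B}\big)^2 .
\]
\item The constant $\frac g2[f(m^0)-\nabla f(m^0)\cdot m^0]$ is $O(1)$ and has period two. Its integral over the good regions differs from its integral in the perfect crystal by $O(|\mathcal N_3|)$.
\end{itemize}

\emph{The other terms.} The hopping, $Q_{\lambda v+V'}$ and $Q^{\rm x}_{V_K}$ agree in $\Gamma$ and $\Gamma'$, except for terms that involve a discarded site or connect $\mathcal R_A$ to $\mathcal R_B$. The former cost at most $C\sqrt g$ per discarded site. Here we use $\sum_y(|\gamma_{xy}|^2+|\alpha_{xy}|^2)\le1$ for $Q^{\rm x}_{V_K}$. The latter arise only from $V'$. Every lattice path between the two sets meets a discarded site, so at most $C|r||\mathcal N_3|$ such pairs have separation $r$. Their total is at most $C\|V'\|_*|\mathcal N_3|$, both before and after the translation.

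Adding these estimates, and writing $\rho'$ for the density of $\Gamma'$, we obtain
\begin{equation}
\E(\Gamma)-\E(\Gamma_\sigma)\ge\E^A(\Gamma')-\E^A_*-C(\zeta+g^{-1})\,g\sum_{b\in B}\big(\sqrt{\rho'_b}-\sqrt{\rho_B}\big)^2+\big(\tfrac12c'_\zeta g-C\sqrt g\big)|\mathcal N_3| .
\end{equation}
Choose $\zeta$ small and then $g_0$ large. By Eq.~(\ref{well}),
\begin{equation}
\E(\Gamma)-\E(\Gamma_\sigma)\ge c\,\D(\Gamma')+\tfrac14c'_\zeta\,g\,|\mathcal N_3|\ge0 .
\end{equation}
If the two energies are equal, there are no bad points. Then $\Gamma'$ is $\Gamma$ or its translate, and $\D(\Gamma')=0$ shows that $\Gamma'=\Gamma_\sigma$ for a constant $\sigma$. Conversely, all these states have the same energy. The two sublattices and the two values of $\chi$ give the four $U(1)$ orbits.

For an aperiodic state, restrict it to an $L\times L$ box and repeat the restriction periodically. This changes the energy of the box by $O(L)$, because $V$ has a finite first moment. The lower limit of the energy per site is therefore at least that of $\Gamma_\sigma$.

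\section{Order and topology of the minimizers}

The densities in (a) were found after Lemma 3. Property (b) follows from Eq.~(\ref{close}) and $\alpha_0\neq0$. Since $\|\Gamma_\sigma\|_*$ is finite, Wick's rule shows that $\langle c_x^\dagger c_{x+r}^\dagger c_{y+r}c_y\rangle\to|\alpha_{x,x+r}|^2$ as $|x-y|\to\infty$ with $x-y\in A$. The minimizers thus have both crystalline and off-diagonal long-range order.

The BdG spectrum is gapped because $W_\sigma\ge W_0/2\ge c$. The rotation $U$ is connected to the identity through periodic unitaries, and $\Gamma_\sigma$ is close in norm to $\Gamma_{0,\sigma}$. Hence the two projections have the same Chern number. The vacuum on $B$ contributes nothing to it. On $A$, the Chern number is, up to an orientation sign, the degree of
\[
p\mapsto(\mathrm{Re}\,\Delta,\ \mathrm{Im}\,\Delta,\ \xi)/E .
\]
The preimage of the lower hemisphere is the disc $\{\xi<0\}$. The degree therefore equals, up to sign, the winding number of $\Delta$ along the boundary of this disc. By Lemma 1 this gives $\mathcal C=\pm\nu$, with opposite signs for the two values of $\chi$. This proves (c) and completes the proof of Theorem 1. $\square$

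\end{document}
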